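\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\title[Lattice models for symmetric cubic fourfolds]
{Lattice models for cubic fourfolds with a symplectic automorphism of odd prime order}
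\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cubic fourfolds, symplectic automorphisms, lattices from codes}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Billi, Grossi and Marquand describing the
algebraic and transcendental lattices in the six families of cubic fourfolds with a
symplectic automorphism of odd prime order. We construct six lattices from codes,
realize them through the period map, and observe that they exhaust the families.
The argument needs neither a computer nor a classification of coinvariant lattices.
\end{abstract}

\maketitle

\section{Introduction}

Through the Torelli theorem, the symmetries of a smooth cubic fourfold
\(X\subset\mathbb{P}^5\) can be studied on its middle cohomology. The relevant
sublattices are the \emph{algebraic lattice} \(A(X)\) of integral classes of type
\((2,2)\) and its orthogonal complement, the \emph{transcendental lattice} \(T(X)\).
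An automorphism is \emph{symplectic} if it is the identity on \(H^{3,1}(X)\). By
\cite{GAL11,Fu16}, the cubics with a symplectic automorphism of odd prime order \(p\)
form six connected families: three for \(p=3\), and one for each of \(p=5,7,11\).
Laza and Zheng \cite{LZ22} classified all groups of symplectic automorphisms together
with their coinvariant lattices. The lattices for \(p=11\) go back to Mongardi
\cite{Mon13}, and one of the families with \(p=3\) was treated by Koike \cite{Koi21}.
Billi, Grossi and Marquand \cite[Theorem 1.1]{BGM25} then found \(A(X)\) and \(T(X)\)
in all six families. More recently, J.~Fu \cite{Fu26}, building on \cite{LZ22,FZ26},
computed the lattices for all automorphism groups with the system OSCAR.

The purpose of this paper is to give a simpler proof of the result of \cite{BGM25}.

\begin{theorem}[Theorem \ref{main}, Proposition \ref{comparison}]
Let \(X\) be general in one of the six families of cubic fourfolds with a symplectic
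automorphism of prime order \(p\geq3\). Then \(A(X)\) and \(T(X)\) are the lattices in
Table \ref{table}. In particular, \(A(X)\) is the lattice whose Gram matrix is
recorded in \cite[Appendix A]{BGM25}.
\end{theorem}

The proof in \cite{BGM25} starts from the cubic and narrows down its lattices, which
takes three classification steps. The primitive part of \(A(X)\) is obtained from
\cite{LZ22}, and so from the enumeration of the fixed-point sublattices of the Leech
lattice \cite{HM16}. For \(p=3\), the candidates for \(A(X)\) among the overlattices
are listed by computer. Finally, \(T(X)\) is shown to be unique in its genus, in three
cases by computer.

We avoid all three steps by starting from the lattices. We write down six definite
lattices with an isometry of prime order, three from ternary codes and three from the
Golay code. A single Gauss sum shows that each of them glues to the proposed
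transcendental lattice, and the period map then produces a cubic with a symplectic
automorphism. The lattices are constant in a connected family, so six distinct examples
account for all six families. It only remains to attach the right names to the three
examples of order three, and this is done on the Fermat cubic. The substantial inputs
are the list of families, the Torelli theorem and the image of the period map, all of
which also underlie the earlier proof.

The individual ingredients are known. Reading off the lattices from one example is how
Garbagnati and Sarti \cite{GS07} treat K3 surfaces. Realizing an isometry by a general
period is a standard method going back to Nikulin; for cubics see
\cite[Theorem 4.5]{LZ22} and \cite[Proposition 4.4]{FZ26}. The use of Niemeier lattices
in this subject comes from \cite{Nik80,Kon98}, and our lattice \(N_{11}\) is constructed
in the same way in \cite{Mon13}. The lattices \(B_6\) and \(B_9\) are instances of
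Construction B, see \cite[\S4.5]{LS21}, and \(B_6\) is a classical form of the
Coxeter--Todd lattice \cite[Chapter 4]{CS99}. Our contribution is the explicit list of
models, including two odd overlattices defined by one glue vector, and the counting
argument that turns this list into a proof.

The coordinates also give the main application of \cite{BGM25} by inspection.

\begin{corollary}[Corollary \ref{rational}]
Every member of the six families is rational.
\end{corollary}

\subsection*{Outline}
Section \ref{prelim} states the facts on lattices and cubic fourfolds that we use.
Section \ref{algebraic} constructs the models and proves the theorem. Appendix
\ref{gram} matches the models with the lattices as they are presented in \cite{BGM25}.

\section{Preliminaries}\label{prelim}

\subsection{Lattices}
Lattices are integral and non-degenerate. The discriminant group \(D(L)=L^\vee/L\) is
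always equipped with its \(\Q/\Z\)-valued bilinear form. Its order is the discriminant
\(d(L)\), and \(l_p\) denotes the number of generators of its \(p\)-part. A group is
\emph{\(p\)-elementary} if it is killed by \(p\). We write \([3]\) for the lattice
spanned by a vector of square \(3\), \(\bU\) for the hyperbolic plane, \(\bA_n,\bE_n\)
for the positive definite root lattices, and \(L(k)\) for \(L\) with its form multiplied
by \(k\). We fix the Gram matrices
\[
\bA_2=\begin{pmatrix}2&-1\\-1&2\end{pmatrix},\qquad
\bH_{21}=\begin{pmatrix}-2&1\\1&10\end{pmatrix}.
\]
We use three standard facts \cite[\S\S1.4--1.6, 1.13, 1.16]{Nik80}.
\begin{itemize}
\item[(L1)] Finite index overlattices \(M\supset L\) correspond to isotropic subgroups
\(I\subset D(L)\), and \(D(M)=I^\perp/I\). An isometry of \(L\) that is trivial on
\(D(L)\) extends to \(M\) and is trivial on \(D(M)\).
\item[(L2)] Unimodular overlattices of \(L\oplus L'\) in which both summands are
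primitive correspond to isometries \(D(L)\to D(L'(-1))\).
\item[(L3)] An even indefinite lattice of rank at least \(3\) and discriminant \(3\) is
determined by its signature and its discriminant form.
\end{itemize}
For an isometry \(g\) of \(L\), let \(L^g\) be the invariant lattice and
\(L_g=(L^g)^\perp\) the coinvariant lattice.

\begin{lemma}\label{coinvariant}
Let \(g\) be an isometry of \(L\) of prime order \(p\).
\begin{enumerate}
\item If \(L\) is unimodular, then \(g\) is trivial on \(D(L_g)\).
\item If \(L^g=0\) and \(g\) is trivial on \(D(L)\), then \(D(L)\) is \(p\)-elementary.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As \(L_g\) is primitive, the orthogonal projection \(\pi\colon L\to(L_g)^\vee\) is
surjective, and \((1-g)\pi(x)=(1-g)x\in L_g\).
(2) The operator \(1+g+\dots+g^{p-1}\) is zero, and it acts on \(D(L)\) as
multiplication by \(p\).
\end{proof}

For an abelian group \(D\) of odd order with a non-degenerate symmetric
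\(\Q/\Z\)-valued form, set
\[
\gamma(D)=|D|^{-1/2}\sum_{x\in D}\exp(4\pi i\,x^2).
\]
This is multiplicative in orthogonal sums. Its other classical properties are as follows.

\begin{lemma}\label{gauss}\leavevmode
\begin{enumerate}
\item If \(I\subset D\) is isotropic, then \(\gamma(I^\perp/I)=\gamma(D)\).
\item If \(L\) is even, of odd discriminant and signature \((a,b)\), then
\(\gamma(D(L))=\exp(2\pi i(a-b)/8)\).
\item Two forms on \((\Z/p\Z)^r\), with \(p\) an odd prime, are isometric if they have
the same \(\gamma\).
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sum over a coset \(x+I\) is \(|I|\exp(4\pi i\,x^2)\) if \(x\in I^\perp\), and is
zero otherwise.
(2) This is Milgram's formula \cite[Appendix 4]{MH73} after the substitution
\(x\mapsto2x\).
(3) Diagonalize the form, with entries \(a_1/p,\dots,a_r/p\). Then \(\gamma\) is the
Legendre symbol of \(a_1\cdots a_r\) times a non-zero constant depending only on \(p\)
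and \(r\). This symbol classifies the forms of rank \(r\) over \(\F_p\).
\end{proof}

\subsection{Cubic fourfolds}
All cubics are smooth. The lattice \(H^4(X,\Z)\) is unimodular of signature \((21,2)\).
The square \(\eta_X\) of the hyperplane class satisfies \(\eta_X^2=3\), and its
orthogonal complement \(H^4_{prim}(X,\Z)\) is even. If \(\phi\) is symplectic, then
\(H^4(X,\Z)_\phi\) is orthogonal to \(H^{3,1}(X)\) and to \(\eta_X\), so it lies in
\(A_{prim}(X)=A(X)\cap\eta_X^\perp\). As in \cite{BGM25}, we call \(X\) \emph{general}
if \(A_{prim}(X)=H^4(X,\Z)_\phi\). In that case
\begin{equation}\label{general}
T(X)=H^4_{prim}(X,\Z)^\phi,\qquad A(X)=\bigl(H^4_{prim}(X,\Z)^\phi\bigr)^\perp .
\end{equation}

Let \(\xi\) be a primitive \(p\)-th root of unity, and let
\(\phi_p^i=\operatorname{diag}(\xi^{\sigma_0},\dots,\xi^{\sigma_5})\) with the weights
\[
\begin{array}{lll}
\phi_3^3\colon(0,0,0,0,1,2),&\quad\phi_3^4\colon(0,0,0,1,1,1),&\quad
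\phi_3^6\colon(0,0,1,1,2,2),\\[3pt]
\phi_5^1\colon(0,0,1,2,3,4),&\quad\phi_7^1\colon(1,2,3,4,5,6),&\quad
\phi_{11}^1\colon(0,1,3,4,5,9).
\end{array}
\]
The family \(F_p^i\) consists of the smooth cubics defined by a \(\phi_p^i\)-invariant
form.

\begin{theorem}[\cite{GAL11,Fu16}]\label{families}
The automorphism \(\phi_p^i\) is symplectic on the members of \(F_p^i\). Conversely, let
\(\phi\in\Aut(X)\) be symplectic of odd prime order. Then, in suitable coordinates,
\(X\) lies in one of the six families \(F_p^i\) and
\(\langle\phi\rangle=\langle\phi_p^i\rangle\).
\end{theorem}

\begin{lemma}\label{constant}
The isomorphism class of \((H^4(X,\Z),\eta_X,\phi^*)\), where \(\phi=\phi_p^i\), is the
same for all \(X\in F_p^i\). Hence all general members of \(F_p^i\) have the same
\((A(X),\eta_X)\) and the same \(T(X)\).
\end{lemma}
\begin{proof}
The smooth invariant forms are a Zariski open subset of a vector space, which is
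connected. Parallel transport over this set preserves the intersection form and
\(\eta_X\), and commutes with \(\phi^*\). The second assertion follows from
\eqref{general}.
\end{proof}

Let \((H,\eta)\) be a pair isomorphic to \((H^4(X,\Z),\eta_X)\), and put
\(H_0=\eta^\perp\). A vector \(v\in H_0\) is a \emph{short root} if \(v^2=2\), and a
\emph{long root} if \(v^2=6\) and \(v\cdot H_0\subset3\Z\).

\begin{theorem}\label{periods}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{Laz10}, \cite{Loo09})} Let \(z\in H_0\otimes\CC\)
satisfy \(z^2=0\) and \(z\cdot\bar z<0\), and suppose that no short or long root is
orthogonal to \(z\). Then there are a cubic fourfold \(X\) and an isometry
\(H^4(X,\Z)\cong H\) taking \(\eta_X\) to \(\eta\) and \(H^{3,1}(X)\) to \(\CC z\).
\item \textup{(\cite{Voi86}, \cite[Proposition 1.3]{Zhe21})} The action on cohomology
identifies \(\Aut(X)\) with the group of Hodge isometries of \(H^4(X,\Z)\) fixing
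\(\eta_X\).
\end{enumerate}
\end{theorem}

\section{The algebraic lattice}\label{algebraic}

We first construct the six lattices \(A\) of Table \ref{table}, with no reference to
cubics. We then realize each row of the table by a cubic, and count.

\begin{table}[ht]
\caption{The lattices \(A=A(X)\) and \(T=T(X)\) for general \(X\in F_p^i\). The
lattices \(N_p\), \(B_n\), \(B_n^+\) are defined in Lemmas \ref{golay} and
\ref{ternary}.}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llllllll}
\toprule
 & \(p\) & \(A\) & \(\rank A\) & \(d(A)\) & \(l_p(D(A))\) & \(T\) & \(\sign T\)\\
\midrule
\(\phi_3^3\) & 3 & \(B_6^+\) & 13 & \(3^5\) & 5 &
 \(\bU(3)^{\oplus2}\oplus\bE_6\) & \((8,2)\)\\
\(\phi_3^6\) & 3 & \([3]\oplus B_6\) & 13 & \(3^7\) & 7 &
 \(\bU(3)^{\oplus2}\oplus\bA_2^{\oplus3}\) & \((8,2)\)\\
\(\phi_3^4\) & 3 & \(B_9^+\) & 19 & \(3^4\) & 4 &
 \(\bU(3)^{\oplus2}\) & \((2,2)\)\\
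\(\phi_5^1\) & 5 & \([3]\oplus N_5\) & 17 & \(3\cdot5^4\) & 4 &
 \(\bU(5)^{\oplus2}\oplus\bA_2\) & \((4,2)\)\\
\(\phi_7^1\) & 7 & \([3]\oplus N_7\) & 19 & \(3\cdot7^3\) & 3 &
 \(\bU(7)\oplus\bH_{21}\) & \((2,2)\)\\
\(\phi_{11}^1\) & 11 & \([3]\oplus N_{11}\) & 21 & \(3\cdot11^2\) & 2 &
 \(\bA_2(-11)\) & \((0,2)\)\\
\bottomrule
\end{tabular}
\end{table}

\begin{definition}
Let \(p\) be an odd prime. A \emph{model of order \(p\)} is a positive definite lattice
\(A\), with a vector \(\eta\) of square \(3\) and an isometry \(g\) of order \(p\), such
that
\begin{itemize}
\item[(M1)] \(S=\eta^\perp\) is even and has no vector of square \(2\), and \(A\) has no
vector of square \(1\);
\item[(M2)] \(A^g=\Z\eta\), and \(g\) is trivial on \(D(S)\).
\end{itemize}
\end{definition}

When we write \([3]\oplus S\), the vector \(\eta\) generates the first summand, and an
isometry of \(S\) is extended so as to fix \(\eta\).

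Recall that the Golay code \(\mathcal{G}\subset\F_2^{24}\) is self-dual, with weights
\(0,8,12,16,24\). For \(p=5,7,11\) it is preserved by a permutation \(g\) with \(r\)
fixed points and \(r\) cycles of length \(p\), where \(r=24/(p+1)\)
\cite[Chapters 10, 11]{CS99}.

\begin{lemma}\label{golay}
For \(p=5,7,11\), let
\[
N_p=\Bigl\{x\in\Z^{24}\ \Big|\ x\bmod2\in\mathcal{G},\quad
\sum_{i\in O}x_i=0\text{ for every orbit }O\text{ of }g\Bigr\},
\qquad x\cdot y=\tfrac12\sum x_iy_i .
\]
Then \([3]\oplus N_p\) is a model of order \(p\), rank \(r(p-1)+1\) and discriminant
\(3p^r\).
\end{lemma}
\begin{proof}
The first condition alone defines an even unimodular lattice, because \(\mathcal{G}\) is
self-dual with weights divisible by \(4\). Its coinvariant lattice is \(N_p\), so Lemma
\ref{coinvariant} gives (M2) and shows that \(d(N_p)\) is a power of \(p\). The
sublattice \(N_p\cap2\Z^{24}\cong\bA_{p-1}(2)^{\oplus r}\) has index a power of \(2\).
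Hence \(N_p\) has rank \(r(p-1)\) and discriminant \(p^r\). A vector of square \(2\) has
at most four non-zero coordinates, so it reduces to the zero word and equals
\(\pm2e_i\). This violates the second condition, which proves (M1).
\end{proof}

For \(p=3\) we work over \(\cE=\Z[\omega]\), where \(\omega=e^{2\pi i/3}\). Put
\(\theta=\omega(1-\omega)=\sqrt{-3}\), so that \(\cE/\theta\cE=\F_3\). On
\(\Q(\omega)^n\) set \(h(x,y)=\sum x_i\bar y_i\) and \(x\cdot y=\frac13\Tr h(x,y)\).
Thus \(x^2=\frac23\sum|x_i|^2\). For \(x,y\in\cE^n\) we have
\(\Tr h(x,y)\equiv2\sum x_iy_i\bmod\theta\), so
\begin{equation}\label{integral}
x\cdot y\in\Z\iff\text{the reductions of \(x\) and \(y\) are orthogonal in }\F_3^n.
\end{equation}
Let \(C_6\subset\F_3^6\) be the code of constant words, and let \(C_9\subset\F_3^9\) be
the code of affine functions of \((s,t)\in\F_3^2\). Their dimensions are \(k=1\) and
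\(k=3\). All non-zero weights are \(6\) or \(9\), so both codes are self-orthogonal.
Finally, let
\[
w=(1,1,-1,-1,0,\dots,0)\in\cE^n,
\]
where for \(n=9\) the coordinates are ordered so that \(w\) reduces to the function
\(st\). In both cases the reduction of \(w\) is orthogonal to \(C_n\).

\begin{lemma}\label{ternary}
For \(n=6,9\), let \(g\) be multiplication by \(\omega\) on
\[
B_n=\Bigl\{x\in\cE^n\ \Big|\ x\bmod\theta\in C_n,\quad\sum x_i\in3\cE\Bigr\},
\]
and let \(B_n^+=([3]\oplus B_n)+\Z(\frac13\eta+w)\). Then \([3]\oplus B_6\), \(B_6^+\)
and \(B_9^+\) are models of order \(3\), with ranks \(13,13,19\) and discriminants
\(3^7,3^5,3^4\).
\end{lemma}
\begin{proof}
The first condition alone defines a lattice \(L\), by \eqref{integral}. It is even,
since \(\sum|x_i|^2\) is congruent modulo \(3\) to the weight of \(x\bmod\theta\). It
contains \(\theta\cE^n\cong\bA_2^{\oplus n}\) with index \(3^k\). The coordinate sum
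maps \(L\) onto \(\theta\cE\), so \(B_n\) has index \(3\) in \(L\). Therefore
\(d(B_n)=3^{n-2k+2}\), which is \(3^6\) for \(n=6\) and \(3^5\) for \(n=9\). A vector of
\(L\) of square \(2\) has \(\sum|x_i|^2=3\), so it reduces to the zero word and is a
unit multiple of some \(\theta e_i\). It does not lie in \(B_n\).

To see that \(g\) is trivial on \(D(B_n)\), take \(y\in B_n^\vee\) and put
\(u=\theta y\); we must show that \(u\in B_n\). Since \(B_n\) is an \(\cE\)-module and
the trace dual of \(\cE\) is \(\theta^{-1}\cE\), we have \(h(u,x)\in3\cE\) for all
\(x\in B_n\). The choices \(x=3e_i\), \(x=\theta(e_i-e_j)\) and \(x=(1,\dots,1)\) give
\[
u_i\in\cE,\qquad u_i\equiv u_j\bmod\theta,\qquad\sum u_i\in3\cE .
\]
Hence \(u\in B_n\), and \([3]\oplus B_n\) is a model.

We have \(w\in B_n^\vee\) by \eqref{integral}, \(3w\in B_n\), and
\((\frac13\eta+w)^2=\frac13+\frac83=3\). So \(B_n^+\) is an overlattice of index \(3\),
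with discriminant \(d(B_n)/3\), and \(g\) extends to it by (L1). The new vectors are
\(\pm(\frac m3\eta+x)\) with \(m\equiv1\bmod3\) and \(x\in w+B_n\). None of them is
orthogonal to \(\eta\), so \(\eta^\perp=B_n\). If one had square \(1\), then
\(m^2+2\sum|x_i|^2=3\), and \(x\) would be a unit multiple of some \(e_i\). This is
impossible because \(\sum x_i\in3\cE\).
\end{proof}

\begin{proposition}\label{realization}
Let \((A,\eta,g)\) be any model with the order \(p\), the rank and the discriminant of a
row of Table \ref{table}, and let \(T\) be the lattice in that row. Then some family of
order \(p\) has a general member \(X\) with \((A(X),\eta_X)\cong(A,\eta)\) and
\(T(X)\cong T\).
\end{proposition}
\begin{proof}
Let \(S=\eta^\perp\) and \(s=\rank S\). In each row, \(T\) is even of signature
\((20-s,2)\), we have \(d(T)=d(A)\), and the \(p\)-part of \(D(T)\) is \(p\)-elementary.

\emph{Step 1: \(D(A)\cong D(T(-1))\).} The form \(D(A)\) is a subquotient \(I^\perp/I\)
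of \(D([3])\oplus D(S)\), and \(D(S)\) is \(p\)-elementary by Lemma
\ref{coinvariant}. Since \(D([3])\cong D(\bA_2(-1))\), Lemma \ref{gauss} gives
\[
\gamma(D(A))=e^{2\pi i(s-2)/8}=e^{2\pi i(s-18)/8}=\gamma\bigl(D(T(-1))\bigr).
\]
If \(p=3\), both groups are \(3\)-elementary and Lemma \ref{gauss}(3) applies.

If \(p=5,7,11\), then \(A=\Z\eta\oplus S\). Indeed, this sublattice is the kernel of
\(a\mapsto a\cdot\eta\bmod3\), and index \(3\) would force \(3\mid d(S)\). Let
\(e_1,e_2\) be the basis of the summand \(\bA_2\), \(\bH_{21}\) or \(\bA_2(-11)\) of
\(T\). The vector \((e_1-e_2)/3\) lies in the dual lattice and generates the \(3\)-part
of \(D(T(-1))\). Its square for the form of \(T(-1)\) is \(-\frac23\), \(-\frac23\) or
\(\frac{22}3\), in each case congruent to \((\eta/3)^2=\frac13\) modulo \(\Z\). So the
\(3\)-parts are isometric. The \(p\)-parts then have the same \(\gamma\), and Lemma
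\ref{gauss}(3) applies to them.

\emph{Step 2: the cohomology lattice.} By (L2), \(A\) and \(T\) are orthogonal primitive
sublattices of a unimodular lattice \(H\) of signature \((21,2)\). The complement
\(H_0\) of \(\eta\) in \(H\) contains \(S\oplus T\) with odd index, so it is even. By
(L2) and (L3) it is isometric to the primitive cohomology of a cubic fourfold. The two
ways of gluing \(H_0\) to \(\Z\eta\) are exchanged by \(-\mathrm{id}_{H_0}\), so
\((H,\eta)\) is the pair of Theorem \ref{periods}.

\emph{Step 3: the cubic.} Choose a negative definite plane in \(T\otimes\R\) that is
orthogonal to no non-zero vector of \(T\). This is possible because the negative definite
planes form a non-empty open subset of the Grassmannian, from which we remove countably
many nowhere dense closed subsets. Let \(z=u+iv\), where \(u,v\) is an orthogonal basis
of this plane with \(u^2=v^2\). Then \(z^2=0\), \(z\cdot\bar z<0\) and
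\(z^\perp\cap H=A\).

By (M1), no short root is orthogonal to \(z\). If \(\delta\) is a long root, then
\(\delta/3\) generates \(D(H_0)\), so one of the vectors \((\eta\pm\delta)/3\) lies in
\(H\). This vector has square \(1\), so by (M1) it is not in \(A\), and \(\delta\) is
not orthogonal to \(z\). Theorem \ref{periods}(1) now gives a cubic \(X\) with
\(A(X)=A\) and \(T(X)=T\).

By (M2) and (L1), \(g\oplus\mathrm{id}_T\) extends to \(H\). The extension fixes \(\eta\)
and \(z\), so by Theorem \ref{periods}(2) it comes from a symplectic automorphism of
order \(p\). Its coinvariant lattice is \(S=A_{prim}(X)\). Thus \(X\) is a general member
of one of the families of Theorem \ref{families}.
\end{proof}

\begin{theorem}\label{main}
Let \(X\) be general in \(F_p^i\). Then \(A(X)\) and \(T(X)\) are the lattices in the row
\(\phi_p^i\) of Table \ref{table}. Moreover, \((A(X),\eta_X)\cong(A,\eta)\) for every
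model \((A,\eta,g)\) with the order, rank and discriminant of that row.
\end{theorem}
\begin{proof}
Lemmas \ref{golay} and \ref{ternary} provide a model for each row. By Proposition
\ref{realization} and Lemma \ref{constant}, each row therefore describes all general
members of some family of the same order. The six discriminants are distinct and there
are only six families, so this is a bijection between rows and families. For \(p\geq5\)
there is one family of each order. For \(p=3\) we identify the bijection using Lemma
\ref{constant} and the Fermat cubic \(Y=\{x_0^3+\dots+x_5^3=0\}\), which lies in all
three families.

The fixed locus of \(\phi_3^4\) on \(Y\) consists of two disjoint smooth plane cubics, so
its Euler characteristic is \(0\). If the coinvariant lattice has rank \(s\), the
Lefschetz formula reads
\[
0=4+(23-s)-s/2 .
\]
Hence \(s=18\), and \(F_3^4\) corresponds to the row of rank \(19\).

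The automorphism \(\phi_3^6\) preserves the plane
\(\{x_0+x_1=x_2+x_3=x_4+x_5=0\}\subset Y\). So a general \(X\in F_3^6\) has an invariant
class \(P\in H^4(X,\Z)\) with \(P\cdot\eta_X=1\). Being invariant, \(P\) is orthogonal to
\(A_{prim}(X)\). If \(a=\lambda\eta_X+a_0\in A(X)\), with \(\lambda\in\Q\) and
\(a_0\in A_{prim}(X)\otimes\Q\), then \(\lambda=a\cdot P\) is an integer. Thus
\(A(X)=\Z\eta_X\oplus A_{prim}(X)\), and \(F_3^6\) corresponds to \([3]\oplus B_6\). This
leaves \(B_6^+\) for \(F_3^3\).

Finally, any model with the invariants of the row \(\phi_p^i\) is realized in some family
by Proposition \ref{realization}. Its discriminant shows that this family is \(F_p^i\).
\end{proof}

We finish with the application to rationality, following the route of \cite{BGM25}. A
cubic fourfold is rational whenever \(\eta_X\) lies in a primitive rank two sublattice of
\(A(X)\) of discriminant \(14\) \cite{BRS19} or \(42\) \cite{RS23}.

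\begin{corollary}\label{rational}
A cubic fourfold with a symplectic automorphism of odd prime order is rational.
\end{corollary}
\begin{proof}
By Lemma \ref{constant} and Theorem \ref{main}, \(A(X)\) contains one of the six models,
with \(\eta=\eta_X\). As \(14\) and \(42\) are squarefree, primitivity is automatic, and
it suffices to find \(v\) with \((v\cdot\eta,v^2)=(1,5)\) or \((0,14)\). In \(B_n^+\)
take \(v=\frac13\eta+w-3e_1\), and in \(B_6\) take \(v=(4,1,1,1,1,1)\).

Since \(d(N_p)\) is odd, some vector of \(N_p\) reduces to a non-zero word. This word
vanishes at the fixed points of \(g\), so it has weight \(8\), \(12\) or \(16\). It lifts
to a vector of \(N_p\) made of pairs \((1,-1)\), each pair within one cycle, and zeros.
Cycles have odd length, so one of them contains entries \((1,-1,0)\). Replace these by
\((3,-1,-2)\) in weight \(16\), and by \((3,-3,0)\) in weight \(12\). In weight \(8\),
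replace them by \((1,1,-2)\) and multiply another pair by \(3\). The resulting vector
lies in \(N_p\) and has square \(14\).
\end{proof}

\appendix
\section{Gram matrices of the algebraic lattices}\label{gram}

Table \ref{table} gives each \(A(X)\) in coordinates, and any basis yields a Gram matrix.
The matrices in \cite[Appendix A]{BGM25} come from a different presentation, which we now
compare with ours. Nothing in Section \ref{algebraic} depends on this appendix.

Let \(\Lambda\) be the Leech lattice. The lattices called \(K_{12}\), \(K_{18}\),
\(\Omega_5\), \(\Omega_7\), \(S_{11}\) in \cite{BGM25} are the following coinvariant
lattices \(\Lambda_g\).
\[
\begin{array}{l|ccccc}
 & K_{12}&K_{18}&\Omega_5&\Omega_7&S_{11}\\ \hline
\text{number in \cite[Table 1]{HM16}}&4&35&20&52&120\\
\text{order of }g&3&3&5&7&11\\
\text{rank}&12&18&16&18&20\\
\text{discriminant}&3^6&3^5&5^4&7^3&11^2
\end{array}
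\]
The lattices recorded in \cite[Appendix A]{BGM25} are:
\begin{itemize}
\item for \(\phi_3^6,\phi_5^1,\phi_7^1,\phi_{11}^1\), the sum \([3]\oplus S\) with
\(S=K_{12},\Omega_5,\Omega_7,S_{11}\) respectively;
\item for \(\phi_3^3,\phi_3^4\), an index three overlattice of \([3]\oplus S\), with
\(S=K_{12},K_{18}\) respectively, in which \(S\) is primitive and no vector has square
\(1\).
\end{itemize}
The printed matrices express these lattices in particular bases. We use this description
of them and do not recompute their entries.

\begin{proposition}\label{comparison}
Any lattice so described is isometric to the lattice \(A\) in the corresponding row of
Table \ref{table}, by an isometry preserving \(\eta\). In particular, the two
overlattices are unique up to isometry.
\end{proposition}
\begin{proof}
The Leech lattice is even and unimodular and has no vector of square \(2\). By Lemma
\ref{coinvariant}, \([3]\oplus\Lambda_g\) is a model. By (L1), so is every overlattice in
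which \(\Lambda_g\) is primitive and no vector has square \(1\). The discriminant is
\(3d(S)\) in the first case above and \(d(S)/3\) in the second. Thus order, rank and
discriminant agree with the table, and Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{BGM25}

\bibitem[BGM25]{BGM25} S.~Billi, A.~Grossi and L.~Marquand, \emph{Cubic fourfolds with a
symplectic automorphism of prime order}, arXiv:2501.03869.

\bibitem[BRS19]{BRS19} M.~Bolognesi, F.~Russo and G.~Staglian\`o, \emph{Some loci of
rational cubic fourfolds}, Math. Ann. \textbf{373} (2019), 165--190.

\bibitem[CS99]{CS99} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere packings, lattices
and groups}, third edition, Springer, 1999.

\bibitem[Fu26]{Fu26} J.~Fu, \emph{Remarks on lattice actions corresponding to
automorphism groups of smooth cubic fourfolds}, arXiv:2610.19161.

\bibitem[FZ26]{FZ26} J.~Fu and Z.~Zheng, \emph{Automorphism groups of smooth cubic
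fourfolds through lattice theory}, arXiv:2609.06683.

\bibitem[Fu16]{Fu16} L.~Fu, \emph{Classification of polarized symplectic automorphisms of
Fano varieties of cubic fourfolds}, Glasg. Math. J. \textbf{58} (2016), 17--37.

\bibitem[GS07]{GS07} A.~Garbagnati and A.~Sarti, \emph{Symplectic automorphisms of prime
order on K3 surfaces}, J. Algebra \textbf{318} (2007), 323--350.

\bibitem[GAL11]{GAL11} V.~Gonz\'alez-Aguilera and A.~Liendo, \emph{Automorphisms of prime
order of smooth cubic \(n\)-folds}, Arch. Math. \textbf{97} (2011), 25--37.

\bibitem[HM16]{HM16} G.~H\"ohn and G.~Mason, \emph{The 290 fixed-point sublattices of the
Leech lattice}, J. Algebra \textbf{448} (2016), 618--637.

\bibitem[Koi21]{Koi21} K.~Koike, \emph{On cubic fourfolds with an inductive structure},
arXiv:2106.06117.

\bibitem[Kon98]{Kon98} S.~Kond\=o, \emph{Niemeier lattices, Mathieu groups, and finite
groups of symplectic automorphisms of K3 surfaces}, Duke Math. J. \textbf{92} (1998),
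593--603.

\bibitem[LS21]{LS21} C.~H.~Lam and H.~Shimakura, \emph{Extra automorphisms of cyclic
orbifolds of lattice vertex operator algebras}, arXiv:2103.08085.

\bibitem[Laz10]{Laz10} R.~Laza, \emph{The moduli space of cubic fourfolds via the period
map}, Ann. of Math. \textbf{172} (2010), 673--711.

\bibitem[LZ22]{LZ22} R.~Laza and Z.~Zheng, \emph{Automorphisms and periods of cubic
fourfolds}, Math. Z. \textbf{300} (2022), 1455--1507.

\bibitem[Loo09]{Loo09} E.~Looijenga, \emph{The period map for cubic fourfolds}, Invent.
Math. \textbf{177} (2009), 213--233.

\bibitem[MH73]{MH73} J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms},
Springer, 1973.

\bibitem[Mon13]{Mon13} G.~Mongardi, \emph{On symplectic automorphisms of hyperk\"ahler
fourfolds of \(K3^{[2]}\) type}, Michigan Math. J. \textbf{62} (2013), 537--550.

\bibitem[Nik80]{Nik80} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of
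their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem[RS23]{RS23} F.~Russo and G.~Staglian\`o, \emph{Trisecant flops, their associated
K3 surfaces and the rationality of some cubic fourfolds}, J. Eur. Math. Soc. \textbf{25}
(2023), 2435--2482.

\bibitem[Voi86]{Voi86} C.~Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de
\(\mathbb{P}^5\)}, Invent. Math. \textbf{86} (1986), 577--601; erratum, \textbf{172}
(2008), 455--458.

\bibitem[Zhe21]{Zhe21} Z.~Zheng, \emph{Orbifold aspects of certain occult period maps},
Nagoya Math. J. \textbf{243} (2021), 137--156.

\end{thebibliography}

\end{document}
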